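\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\mo}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{An elementary proof that the quantum representations of the mapping class group are Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charles proved that, in the large level limit, a mapping class acts on the quantization of the moduli space of flat $SU(n)$-bundles by a Fourier integral operator, and he computed its symbol. We give a short proof of this theorem, to all orders and for all the connections he considers. It uses the mean value property, integration by parts and H\"ormander's $L^2$ estimate. It does not use the stationary phase method, the Toeplitz calculus or the asymptotics of the Bergman kernel. The latter come out as the case of a constant path.
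\end{abstract}

Hitchin \cite{Hi} and Axelrod, Della Pietra and Witten \cite{ADW} showed how to compare the quantizations of a moduli space of flat bundles given by different complex structures on the underlying surface. The parallel transport of their connection turns each mapping class into an operator $U_k$, where $k$ is the level. The main theorem of Charles \cite{Ch} describes the Schwartz kernel of $U_k$ modulo $O(k^{-\infty})$. This kernel concentrates on the graph of the classical action, its phase is given by the Chern-Simons bundle and its leading amplitude by the half-form bundle. The Egorov property and the asymptotics of the characters are deduced from it in \cite{Ch}.

Our purpose is to prove this theorem by elementary means. As in \cite{Ch}, we prove a more general statement, about parallel transport along a path of K\"ahler structures on any compact prequantized manifold $M$ with half-forms, cf. theorems \ref{theo:main} and \ref{theo:transport}.

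The proofs we know all start from the off-diagonal expansion of the Bergman kernel and then need a calculus built on it. In \cite{Ch}, the initial condition comes from the theorem of Boutet de Monvel and Sj\"ostrand \cite{BoSj}. The transport equation comes from the calculus of Lagrangian sections of \cite{Ch03,Ch06,Ch07}, which rests on complex stationary phase. Ioos \cite{Io} uses the expansions of Ma and Marinescu \cite{MM} and composes Bergman kernels of different complex structures; his method also covers non-integrable structures, which ours does not. Andersen and Petersen \cite{AP}, following \cite{An}, approximate the transport by Toeplitz operators and then insert the Bergman expansion.

Two observations allow us to do without these tools.

First, one need not compute the projection of a section $\Phi^k a$ onto the holomorphic sections. It is enough to know that the projector $\Pi$ kills divergences. One integration by parts then gives an exact identity
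$$\Pi\,\nabla_t(\Phi^k a)=\Pi(\Phi^k Pa),$$
where $P$ is a first order operator independent of $k$. The principal symbol is read off from $P$: the exponent $\frac12$ of the half-forms is the factor $\frac12$ in Taylor's formula.

Second, this identity holds for phases $\Phi$ which are holomorphic only to second order. So we can start from an explicit Gaussian kernel, which reproduces holomorphic sections by the mean value property. We let the path stay at its origin for a while, and during that time we deform the Gaussian phase into an almost holomorphic one. A single induction then handles both the initial condition and the propagation.

Several ingredients are borrowed. From \cite{Ch} we keep the plan of regarding the kernel as a section over $M\times M$ and solving for its amplitude order by order. The integration by parts is Tuynman's \cite{Tu}, and it was applied to Hitchin's connection by Andersen \cite{An}. For a fixed complex structure, Berman, Berndtsson and Sj\"ostrand \cite{BBS} already obtain the Bergman expansion by correcting a non-holomorphic reproducing kernel with negligible amplitudes and applying H\"ormander's estimate. The two observations above take the place of their Kuranishi change of variables and their infinite order operator. Absorbing the variation of the phase into a vector field is a form of Moser's trick \cite{Mo}.

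Section \ref{sec:setting} fixes the setting and section \ref{sec:results} states the results. Section \ref{sec:hol} collects standard facts on holomorphic sections. The two observations are the subject of sections \ref{sec:phases} and \ref{sec:mean}, and the proof is completed in section \ref{sec:proof}.

\section{Quantization and connections}\label{sec:setting}

\subsection{Half-form bundles}\label{sec:half}

Let $(M,\om)$ be a compact symplectic manifold of dimension $2m$, and let $L$ be a Hermitian line bundle with a unitary connection of curvature $\frac1i\om$. Let $(j_\si)_{\si\in\Teich}$ be a smooth family of complex structures such that $|v|^2=\om(v,j_\si v)$ is a K\"ahler metric. Write $E\to\Teich\times M$ for the bundle of $(1,0)$-vectors, and identify $E^*$ with the bundle of $(1,0)$-forms. Let $\delta$ be a line bundle with an isomorphism $\delta^2\simeq K=\wedge^mE^*$. On each slice $M_\si=\{\si\}\times M$, both $L$ and $\delta$ are holomorphic Hermitian bundles.

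We give $K$ the connection which is the Chern connection on the slices, and which is defined along a path of $\Teich$ by
\begin{equation}\label{eq:nablaK}
\nabla_t\Omega=\text{the $(m,0)$-part of }\dot\Omega .
\end{equation}
This is the connection used in \cite{Ch}. It is unitary, because $|\Omega|^2\om^m$ is a constant multiple of $\Omega\wedge\bar\Omega$. With the pull-back connection of $L$, it induces a unitary connection $\nabla$ on $L^k\otimes\delta\to\Teich\times M$.

Consider a path of $\Teich$ parametrized by $t\in[0,1]$. We use the index $t$ for the objects at time $t$. By positivity, $E_0\cap\bar E_t=0$. So the projection onto $E_0$ with kernel $\bar E_t$ restricts to an isomorphism $\pi_t:E_t\to E_0$. The \emph{half-form isomorphism} $\Psi_t:\delta_0\to\delta_t$ is the square root of $\pi_t^*:K_0\to K_t$ which is continuous in $t$ and satisfies $\Psi_0=\id$.

Let $\Omega\in K_0$. Since $\pi_tZ-Z\in\bar E_t$ for $Z\in E_t$, the forms $\pi_t^*\Omega$ and $\Omega$ have the same restriction to $E_0$. Therefore
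\begin{equation}\label{eq:pairing}
\pi_t^*\Omega\wedge\bar\Omega=\Omega\wedge\bar\Omega .
\end{equation}

\subsection{Quantum spaces}

Set $\Hilb_{k,\si}=H^0(M_\si,L^k\otimes\delta)$. Scalar products $\langle\cdot,\cdot\rangle$ and norms $\|\cdot\|$ of sections are taken with the Liouville measure, and $\Pi$ is the orthogonal projector onto $\Hilb_{k,\si}$. Over a compact set of parameters and for $k$ large, these spaces have constant dimension by Kodaira's vanishing theorem, and they form a smooth vector bundle $\Hilb_k$. We always assume $k$ large.

A \emph{semi-classical connection} of $\Hilb_k$ is one of the form
\begin{equation}\label{eq:sc}
\Pi\bigl(\nabla_Y+f(Y,k)\bigr),\qquad Y\in T\Teich .
\end{equation}
Here $f(Y,k)$ is a complex function on $M$, linear in $Y$. It has an expansion $f_0(Y)+k^{-1}f_1(Y)+\dots$ in the $C^\infty$ topology on compact subsets of $\Teich\times M$.

The Schwartz kernel of $T:\Hilb_{k,\si}\to\Hilb_{k,\si'}$ is $\sum_\nu(T\phi_\nu)(x)\otimes\overline{\phi_\nu(y)}$, where $(\phi_\nu)$ is an orthonormal basis. It is a holomorphic section over $M_{\si'}\times\overline{M}_\si$. Through the metrics, we regard its value at $(x,y)$ as a linear map from the fiber at $y$ to the fiber at $x$. Thus $u\otimes\bar u=\id$ for a unit vector $u$.

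\subsection{Moduli spaces}\label{sec:moduli}

The main example is the following one; see \cite{Ch} for the constructions. Take a closed oriented surface of genus $g\geqslant2$ with a marked point. Let $M=\mo$ be the moduli space of flat $SU(n)$-bundles whose holonomy around this point is a given generator of the center. Let $L$ be the Chern-Simons bundle and $\Teich$ the Teichm\"uller space. By \cite{AGL}, $\Hilb_k$ carries Hitchin's connection
\begin{equation}\label{eq:hitchin}
\nabla_Y+\frac1{4k}\bigl(\Delta^{G(Y)}-H(Y)\bigr),\qquad
\Delta^Gu=\operatorname{Tr}\nabla(G\lrcorner\nabla u).
\end{equation}
Here $G(Y)$ is a section of $S^2E$ and $H(Y)$ is a function. Both are smooth and independent of $k$, and their exact form will not matter.

An element $h=(\ga,\ga_\delta)$ of the extended mapping class group $\tilde\Gamma^1_g$ acts on $\mo$ by a symplectomorphism $\ga$, which is a biholomorphism $\mo_\si\to\mo_{\ga.\si}$. This map is covered by holomorphic unitary isomorphisms $\ga_L:L\to L$ and $\ga_\delta:\delta_\si\to\delta_{\ga.\si}$. For a path $p$ from $\ga.\si$ to $\si$, the operator $U_k(h,p)$ of $\Hilb_{k,\si}$ is the induced map $\Hilb_{k,\si}\to\Hilb_{k,\ga.\si}$ followed by the parallel transport of \eqref{eq:hitchin} along $p$.

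Since $\Teich$ is contractible, the half-form isomorphism at the end of $p$ does not depend on $p$. We denote it by $\Psi_{\ga.\si,\si}$.

\section{Statement of the results}\label{sec:results}

We say that a smooth section is \emph{almost holomorphic} along a submanifold if its $\db$ vanishes to infinite order there. Remainders in the two theorems are uniform on $M\times M$.

The first statement is the union of theorems 2.2 and 2.3 of \cite{Ch}. We follow the numbering of the 2010 preprint.

\begin{theo}\label{theo:main}
The Schwartz kernel of $U_k(h,p)$ is
$$\Bigl(\frac k{2\pi}\Bigr)^mF^k(x,y)\otimes a(x,y,k)+O(k^{-\infty}),$$
where, $\Gamma$ denoting the graph $\{(\ga.y,y)\}\subset\mo_\si\times\overline\mo_\si$,
\begin{itemize}
\item $F$ is a section of $L\boxtimes\bar L$, almost holomorphic along $\Gamma$, equal to $\ga_L$ on $\Gamma$, and of norm $<1$ outside $\Gamma$;
\item $a(\cdot,k)$ is a sequence of sections of $\delta_\si\boxtimes\bar\delta_\si$ with an expansion $a_0+k^{-1}a_1+\dots$ in the $C^\infty$ topology, each $a_\ell$ being almost holomorphic along $\Gamma$;
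\item $a_0=\Psi_{\ga.\si,\si}\circ\ga_\delta$ on $\Gamma$.
\end{itemize}
In particular, the kernel at $(\ga.y,y)$ is $(k/2\pi)^m\,\ga_L^{\otimes k}\otimes(\Psi_{\ga.\si,\si}\circ\ga_\delta)+O(k^{m-1})$.
\end{theo}

The second statement holds in the general setting of section \ref{sec:half}. It contains theorem 6.3 of \cite{Ch}, where the symbol is given for $f_0=0$.

\begin{theo}\label{theo:transport}
Let $p:[0,1]\to\Teich$ be a smooth path. The parallel transport of \eqref{eq:sc} along $p$ has Schwartz kernel
$$\Bigl(\frac k{2\pi}\Bigr)^mF^k(x,y)\otimes a(x,y,k)+O(k^{-\infty}),$$
where, $\La$ denoting the diagonal of $M_{p(1)}\times\overline M_{p(0)}$,
\begin{itemize}
\item $F$ is a section of $L\boxtimes\bar L$, almost holomorphic along $\La$, equal to $\id$ on $\La$, and of norm $<1$ outside $\La$;
\item $a(\cdot,k)$ is a sequence of sections of $\delta_{p(1)}\boxtimes\bar\delta_{p(0)}$ with an expansion $a_0+k^{-1}a_1+\dots$ in the $C^\infty$ topology, each $a_\ell$ being almost holomorphic along $\La$;
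\item $a_0=\exp\bigl(-\int_0^1f_0(\dot p)\,dt\bigr)\Psi_1$ on $\La$.
\end{itemize}
\end{theo}

A piecewise smooth path becomes smooth after reparametrization, so it is covered too. For a constant path, the theorem is the off-diagonal expansion of the Bergman kernel of $L^k\otimes\delta$.

\section{Holomorphic sections}\label{sec:hol}

In this section and the next one, $(X,\om,L,j_t,\delta_t)$ is a family as in section \ref{sec:half}, of complex dimension $N$, parametrized by $t\in I=[0,1]$. Later $X$ will be $M\times M$. The operators $d$, $\db$, $\Pi$ and the norms $\|\cdot\|$ are those of the slices, and a dot is a derivative in $t$.

\subsection{Integration by parts}

For a section $Z$ of $E$, set $D_Z=\nabla_Z+\dv Z$, the divergence being taken for the Liouville measure. For every smooth section $u$ of $L^k\otimes\delta$,
\begin{equation}\label{eq:tuynman}
\Pi D_Zu=0 .
\end{equation}
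Indeed, if $\phi$ is holomorphic, then $\nabla_{\bar Z}\phi=0$. So the pointwise product $(D_Zu,\phi)$ is the divergence of $(u,\phi)Z$, and its integral vanishes.

\subsection{Estimates}

We use H\"ormander's estimate in the following form \cite[th\'eor\`eme 4.1]{De}. Let $A$ be a holomorphic Hermitian line bundle on a compact K\"ahler manifold. Assume that the curvature $R$ of $A\otimes K^{-1}$ satisfies $iR\geqslant c\,\om$ with $c>0$. Then the $L^2$ distance from a smooth section $u$ of $A$ to the holomorphic sections is at most $c^{-1/2}\|\db u\|$.

\begin{prop}\label{prop:estimates}
Let $u$ be a smooth section of $L^k\otimes\delta$ over $I\times X$. With constants independent of $u$, $t$ and $k$:
\begin{enumerate}
\item[(a)] $\|u-\Pi u\|\leqslant Ck^{-1/2}\|\db u\|$;
\item[(b)] if $\Pi u=0$ for all $t$, then $\|\Pi\nabla_tu\|\leqslant C\|u\|$;
\item[(c)] at $t=1$, $\sup|u|\leqslant C\bigl(k^N\|u\|+\sup|\db u|\bigr)$.
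\end{enumerate}
\end{prop}

\begin{proof}
For $A=L^k\otimes\delta$ we have $iR=k\om+O(1)$, which gives (a).

For (b), let $\phi$ be a smooth section of $\Hilb_k$ and $W$ a local section of $\bar E$. Differentiating $\nabla_W\phi=0$ gives
$$\nabla_W\nabla_t\phi=-\nabla_{\dot W}\phi-R^\delta(\partial_t,W)\phi ,$$
where $R^\delta$ is the curvature of $\delta$. On a slice, the Bochner-Kodaira identity for holomorphic sections reads $\|\nabla\phi\|^2=\int\operatorname{tr}_\om(k\om+iR^\delta)|\phi|^2\leqslant Ck\|\phi\|^2$. Hence $\|\db\nabla_t\phi\|\leqslant Ck^{1/2}\|\phi\|$, and $\|(1-\Pi)\nabla_t\phi\|\leqslant C\|\phi\|$ by (a). Differentiating $\langle u,\phi\rangle=0$, we get
$$|\langle\nabla_tu,\phi\rangle|=|\langle u,(1-\Pi)\nabla_t\phi\rangle|\leqslant C\|u\|\,\|\phi\| .$$

For (c), let $g$ be a smooth function on the ball of radius $\epsilon$ of $\C^N$. The Bochner-Martinelli formula, applied to $g$ times a cutoff at scale $\epsilon$, gives
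$$|g(0)|\leqslant C\bigl(\epsilon^{-N}\|g\|_{L^2}+\epsilon\sup|\db g|\bigr).$$
Use this in finitely many holomorphic charts and frames, with $\epsilon=1/k$. On such a ball, the norm of the frame of $L^k\otimes\delta$ varies by a bounded factor.
\end{proof}

\subsection{Almost holomorphic extensions}

Let $\La$ be a closed Lagrangian submanifold of $X$, and let $\rho$ be the distance to $\La$ for a fixed metric. Near a point of $\La$, we denote by $\xi_1,\dots,\xi_N$ real functions, independent of $t$, which are part of a coordinate system and define $\La$. A vector $W\in\bar E$ tangent to $\La$ satisfies $\om(W,\bar W)=0$, so it vanishes. Thus along $\La$,
\begin{equation}\label{eq:split}
TX\otimes\C=(T\La\otimes\C)\oplus\bar E .
\end{equation}
The next fact is classical, cf. \cite{HW}. We include a proof because of the parameter $t$.

\begin{prop}\label{prop:extension}
Every smooth section of $L$ or $\delta$ over $I\times\La$ extends to a smooth section over $I\times X$, almost holomorphic along $I\times\La$ and supported in any prescribed neighborhood of $I\times\La$.
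\end{prop}

\begin{proof}
By \eqref{eq:split}, $\bar E$ has a local frame $(W_\mu)$ with $W_\mu\xi_\nu=\delta_{\mu\nu}$. The brackets $[W_\mu,W_\nu]$ lie in $\bar E$ and kill the $\xi$'s, so they vanish. The curvature has type $(1,1)$ on the slices, so the $\nabla_{W_\mu}$ commute. If $a$ is any smooth extension, each $\nabla_{W_\mu}$ then annihilates the formal series
$$\sum_{\lambda\in\mathbb N^N}\frac{(-\xi)^\lambda}{\lambda!}\nabla_W^\lambda a .$$
Summing it by Borel's lemma gives a local solution.

Two local solutions agree to infinite order. Indeed, if their difference is $\sum_{|\lambda|=q}\xi^\lambda c_\lambda$ with $q\geqslant1$, applying $\nabla_W^\lambda$ shows that $c_\lambda=0$ on $I\times\La$. So we may glue them with a partition of unity and multiply by a cutoff.
\end{proof}

\section{The transport equation}\label{sec:phases}

\subsection{Phases}

Let $s$ be a flat unitary section of $L$ over $\La$. A \emph{phase} is a smooth section $\Phi$ of $L$, defined near $I\times\La$, such that
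$$\Phi(t,\cdot)|_\La=s\quad\text{for all }t,\qquad\db\Phi=O(\rho^2).$$
Near $I\times\La$, write $\nabla\Phi=(\alpha+\beta\,dt)\otimes\Phi$, where $\alpha$ is a time-dependent one-form on $X$ and $\beta$ is a function. The curvature of $L$ being $\frac1i\om$, we have
\begin{equation}\label{eq:structure}
d\alpha=\tfrac1i\om,\qquad\dot\alpha=d\beta .
\end{equation}

\begin{prop}\label{prop:phase}
Each point of $\La$ has a neighborhood $O$ such that on $I\times O$,
$$\alpha^{1,0}=\sum_\mu\xi_\mu\theta_\mu,\qquad\beta=\frac12\sum_{\mu,\nu}\beta_{\mu\nu}\xi_\mu\xi_\nu ,$$
where $(\theta_\mu)$ is a frame of $E^*$ and $(\beta_{\mu\nu})$ is a smooth symmetric matrix. At the points of $I\times\La$,
\begin{equation}\label{eq:theta}
\sum_\mu d\xi_\mu\wedge\theta_\mu=\tfrac1i\om,\qquad\dot\theta_\mu=\sum_\nu\beta_{\mu\nu}\,d\xi_\nu .
\end{equation}
At these points, $\log|\Phi|$ and its differential vanish, and its Hessian satisfies
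\begin{equation}\label{eq:hess}
\operatorname{Hess}(j_tv,j_tv)=-|v|^2,\qquad v\in T\La .
\end{equation}
Consequently $|\Phi|\leqslant e^{-c\rho^2}$ near $I\times\La$, for some $c>0$.
\end{prop}

\begin{proof}
At a point of $I\times\La$, the form $\alpha$ vanishes on $T\La$ because $s$ is flat, and on $\bar E$ because $\db\Phi=0$. By \eqref{eq:split}, it is zero. At such a point we also have $\beta=0$, since $s$ is independent of $t$, and $d\beta=\dot\alpha=0$. Taylor's formula now gives $(1,0)$-forms $\theta_\mu$ and functions $\beta_{\mu\nu}$ as stated.

Since $\alpha^{0,1}=O(\rho^2)$, we have $\alpha=\sum\xi_\mu\theta_\mu+O(\rho^2)$. The equations \eqref{eq:theta} are the terms of order zero in $d\alpha=\frac1i\om$ and of order one in $\dot\alpha=d\beta$. As $\om$ is non-degenerate, the $2N$ forms $d\xi_\mu,\theta_\mu$ are independent along $I\times\La$. So $(\theta_\mu)$ is a frame of $E^*$ after shrinking $O$.

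Finally $d\log|\Phi|=\operatorname{Re}\alpha$, so the Hessian is $\operatorname{Re}\sum d\xi_\mu\otimes\theta_\mu$. For $v\in T\La$, we have $d\xi_\mu(v)=0$ and $\theta_\mu(j_tv)=i\theta_\mu(v)$. Hence
$$\sum d\xi_\mu(j_tv)\,\theta_\mu(j_tv)=i\sum(d\xi_\mu\wedge\theta_\mu)(j_tv,v)=\om(j_tv,v)=-|v|^2 .$$
The last assertion follows because $j_tT\La$ is a complement of $T\La$.
\end{proof}

\subsection{Amplitudes}\label{sec:amplitudes}

Fix a phase $\Phi$. Let $V$ be a neighborhood of $\La$ which is a finite union of sets $O$ as above, small enough that $0<|\Phi|\leqslant e^{-c\rho^2}$ on $I\times V$. An \emph{amplitude} is a smooth section of $\delta$, independent of $k$, with compact support in $I\times V$.

Let $\iota:\La\to X$ be the inclusion. Assume given a nowhere vanishing section $\Psi$ of $\delta$ over $I\times\La$ such that the $N$-form $\iota^*(\Psi^2)$ does not depend on $t$.

\begin{prop}\label{prop:key}
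\begin{enumerate}
\item[(a)] If an amplitude $r$ vanishes on $I\times\La$, there is an amplitude $r'$ such that $\Pi(\Phi^kr)=k^{-1}\Pi(\Phi^kr')$ for all $k$.
\item[(b)] There is a first order differential operator $P$, independent of $k$, such that for every amplitude $a$,
$$\Pi\nabla_t(\Phi^ka)=\Pi(\Phi^kPa).$$
If $a=g\Psi$ on $I\times\La$, then $Pa=\dot g\,\Psi$ on $I\times\La$.
\end{enumerate}
\end{prop}

\begin{proof}
Applied to $u=\Phi^ka$, equation \eqref{eq:tuynman} reads
\begin{equation}\label{eq:ibp}
k\,\Pi\bigl(\Phi^k\alpha(Z)a\bigr)=-\Pi\bigl(\Phi^kD_Za\bigr).
\end{equation}
Over $I\times O$, let $(Z_\mu)$ be the frame of $E$ dual to $(\theta_\mu)$. Then $\alpha(Z_\mu)=\xi_\mu$.

(a) By a partition of unity, we may assume that $r$ has compact support in one of the sets $I\times O$. Then $r=\sum\xi_\mu r_\mu$, with amplitudes $r_\mu$ compactly supported in the same set. By \eqref{eq:ibp}, $r'=-\sum D_{Z_\mu}r_\mu$ has the required property.

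(b) We claim that there is a section $Z$ of $E$ over $I\times V$ such that
\begin{equation}\label{eq:Z}
\alpha(Z)=\beta\ \text{ on }I\times V,\qquad
Z=0\ \text{ and }\ \nabla_t\Psi=(\dv Z)\Psi\ \text{ on }I\times\La .
\end{equation}
Granting this, set $P=\nabla_t-D_Z$. Since $\nabla_t(\Phi^ka)=\Phi^k(k\beta a+\nabla_ta)$, the identity in (b) follows from \eqref{eq:ibp}. On $I\times\La$ we have $P=\nabla_t-\dv Z$, whence the last assertion.

The conditions \eqref{eq:Z} are preserved by partitions of unity, because $\dv(\psi Z)=\psi\dv Z$ wherever $Z=0$. So we may work over $I\times O$. There we set
$$Z=\frac12\sum_{\mu,\nu}\beta_{\mu\nu}\,\xi_\nu Z_\mu .$$
The first two conditions are clear. On $I\times\La$, by \eqref{eq:theta},
$$\dv Z=\frac12\sum_{\mu,\nu}\beta_{\mu\nu}\,d\xi_\nu(Z_\mu)=\frac12\sum_\mu\dot\theta_\mu(Z_\mu).$$
By \eqref{eq:nablaK}, this means that $\Theta=\theta_1\wedge\dots\wedge\theta_N$ satisfies $\nabla_t\Theta=2(\dv Z)\Theta$. Again by \eqref{eq:theta}, $\iota^*\Theta$ vanishes nowhere, and it is independent of $t$ because $\iota^*d\xi_\nu=0$. So the ratio $\Psi^2/\Theta=\iota^*(\Psi^2)/\iota^*\Theta$ is independent of $t$. Hence $\nabla_t(\Psi^2)=2(\dv Z)\Psi^2$, which is the third condition.
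\end{proof}

\section{The mean value kernel}\label{sec:mean}

Return to a path of complex structures on $M$. From now on $X=M\times M$, with the symplectic form $\om\oplus(-\om)$, the complex structures $j_t\times(-j_0)$, and the bundles $L\boxtimes\bar L$ and $\delta_t\boxtimes\bar\delta_0$. So $N=2m$, and the holomorphic sections over $X$ at time $t$ are the kernels of the operators $\Hilb_{k,0}\to\Hilb_{k,t}$.

We take for $\La$ the diagonal and for $s$ the identity. We take for $\Psi$ the half-form isomorphism $\Psi_t$. If $v\in\delta_0$ is a unit vector and $\Omega=v^2$, then $\Psi_t=\Psi_t(v)\otimes\bar v$, so that $\iota^*(\Psi_t^2)=\pi_t^*\Omega\wedge\bar\Omega$. By \eqref{eq:pairing}, this does not depend on $t$, as required in section \ref{sec:amplitudes}.

Let $F$ be an almost holomorphic extension of $s$ to $I\times X$. It is a phase. By proposition \ref{prop:phase}, after multiplying it by a cutoff, we may assume that $|F|<1$ outside $I\times\La$. Write $F_0=F(0,\cdot)$. The rest of this section takes place at $t=0$.

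\begin{prop}\label{prop:mean}
There is a smooth section $\Phi_0=F_0+O(\rho^3)$, defined near $\La$, with the following property. For every small neighborhood $V$ of $\La$, there exist a smooth section $b$ of $\delta_0\boxtimes\bar\delta_0$, compactly supported in $V$ and equal to $\id$ on $\La$, and numbers $c_k=(2\pi/k)^m+O(k^{-\infty})$, such that $\Pi(\Phi_0^kb)$ is the kernel of $c_k\id_{\Hilb_{k,0}}$.
\end{prop}

\begin{proof}
For $(x,y)$ near the diagonal, choose
$$w(x,y)\in T_yM,\qquad\tau(x,y)\in\Hom(L_y,L_x),\qquad\eta(x,y)\in\Hom(\delta_{0,y},\delta_{0,x}),$$
smooth in $(x,y)$ and holomorphic in $x$, such that
$$w(y,y)=0,\qquad d_xw|_{x=y}=\id,\qquad\tau=F_0+O(\rho^3),\qquad\eta(y,y)=\id .$$
In a holomorphic chart with holomorphic frames, one can take $w=x-y$, $\eta=1$, and for $\tau$ the Taylor polynomial of degree two of $F_0(\cdot,y)$ at $y$. This polynomial is holomorphic because $F_0$ is almost holomorphic. The local choices are glued by a partition of unity in the variable $y$.

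The component of a vector $(v,0)$ normal to the diagonal is $\frac12(v,-v)$, whose squared norm is $\frac12|v|^2$. So \eqref{eq:hess} gives $|\tau|^2=\exp\bigl(-\frac12|w|^2+O(\rho^3)\bigr)$. Therefore
$$\Phi_0=e^{-|w|^2/2}\,\frac{\tau}{|\tau|^2}$$
is equal to $F_0+O(\rho^3)$.

Let $J(x,y)$ be the Jacobian of $x\mapsto w(x,y)$, for the Liouville measure of $M$ and the Euclidean measure of $T_yM$. It equals $1$ on the diagonal. Let $\kappa$ be a smooth cutoff on $\R$, equal to $1$ near $0$ and with sufficiently small support. Set
$$b=\kappa(|w|)\,J\,\frac{\eta}{|\eta|^2},\qquad c_k=\int_{\R^{2m}}\kappa(|w|)\,e^{-k|w|^2/2}\,dw .$$

Let $B$ be the integral operator with kernel $\Phi_0^kb$. Fix $\phi\in\Hilb_{k,0}$ and $y\in M$. Then $(\tau^k\otimes\eta)(x,y)^{-1}\phi(x)=g(w(x,y))$, where $g$ is holomorphic near $0\in T_yM$ and $g(0)=\phi(y)$. The adjoints of $\tau/|\tau|^2$ and $\eta/|\eta|^2$ are $\tau^{-1}$ and $\eta^{-1}$. By the mean value property,
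$$(B^*\phi)(y)=\int_{T_yM}\kappa(|w|)\,e^{-k|w|^2/2}g(w)\,dw=c_k\,\phi(y).$$
So $\langle B\phi',\phi\rangle=c_k\langle\phi',\phi\rangle$ for all $\phi,\phi'\in\Hilb_{k,0}$. The left side is the scalar product of $\Phi_0^kb$ with $\phi\boxtimes\overline{\phi'}$. These sections span the holomorphic sections over $X$, and the result follows.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\subsection{Proof of theorem \ref{theo:transport}}

Reparametrize the path so that it is constant on $[0,\frac12]$. This changes neither the parallel transport nor the claimed symbol. Regard $f=f(\dot p,k)\sim\sum k^{-\ell}f_\ell$ as a function on $I\times X$ through the first factor of $X$. For $t\leqslant\frac12$, the bundles and the projector are constant, $\nabla_t=\partial_t$ and $f=0$.

Let $T(t)$ be the kernel of the parallel transport from $0$ to $t$. It is holomorphic on each slice, $T(0)$ is the kernel of the identity, and
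$$\Pi(\nabla_t+f)T=0 .$$

Choose a smooth function $\chi$ on $I$ with $\chi(0)=1$ and $\chi=0$ on $[\frac12,1]$. Set
$$\Phi=F+\chi(t)(\Phi_0-F_0).$$
Since $\Phi-F=O(\rho^3)$, this is a phase. It equals $\Phi_0$ at $t=0$ and $F$ for $t\geqslant\frac12$. Choose $V$ as in section \ref{sec:amplitudes}, and then $b$ and $c_k$ as in proposition \ref{prop:mean}.

\paragraph{The amplitudes.}
Set $b_0=b$, $b_\ell=0$ for $\ell\geqslant1$, and $r_0=0$. We define amplitudes $a_\ell$ and $r_{\ell+1}$ by induction on $\ell\geqslant0$. We require that
$$e_\ell=Pa_\ell+\sum_{\nu=0}^\ell f_{\ell-\nu}\,a_\nu+r_\ell$$
vanish on $I\times\La$. Write $a_\ell=g\Psi$ on $I\times\La$. By proposition \ref{prop:key}(b), the requirement is an ordinary differential equation
$$\dot g+f_0\,g=\text{a known smooth function}.$$
Solve it with $g(0,\cdot)=1$ if $\ell=0$, and with $g(0,\cdot)=0$ otherwise. Let $\tilde a$ be an amplitude which extends $g\Psi$ almost holomorphically, and set
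$$a_\ell=\tilde a+\chi(t)\bigl(b_\ell-\tilde a(0,\cdot)\bigr).$$
The added term makes sense because $\delta_t=\delta_0$ wherever $\chi\neq0$, and it vanishes on $I\times\La$. Thus $e_\ell$ vanishes on $I\times\La$, $a_\ell(0,\cdot)=b_\ell$, and $a_\ell$ is almost holomorphic for $t\geqslant\frac12$. Finally, proposition \ref{prop:key}(a) provides $r_{\ell+1}$ such that
$$\Pi(\Phi^ke_\ell)=k^{-1}\Pi(\Phi^kr_{\ell+1}).$$
The first step of this induction gives
\begin{equation}\label{eq:symbol}
a_0(1,\cdot)=\exp\Bigl(-\int_0^1f_0\,dt\Bigr)\Psi_1\quad\text{on }\La .
\end{equation}

Fix an integer $q$ and put $u=\Phi^k\sum_{\ell=0}^qk^{-\ell}a_\ell$. By proposition \ref{prop:mean}, $\Pi u=c_kT$ at $t=0$. By proposition \ref{prop:key}(b) and the bound $|\Phi|\leqslant1$,
\begin{equation}\label{eq:approx}
\Pi(\nabla_t+f)u=\sum_{\ell=0}^qk^{-\ell}\,\Pi\bigl(\Phi^k(e_\ell-r_\ell)\bigr)+O(k^{-q-1})=O(k^{-q-1}),
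\end{equation}
because the sum telescopes to $k^{-q-1}\Pi(\Phi^kr_{q+1})$. Here and in the next step, estimates are in $L^2(X)$ and uniform in $t$, unless a supremum is written.

\paragraph{The error.}
Let $u^\perp=u-\Pi u$. We claim that
\begin{equation}\label{eq:perp}
\Pi(\nabla_t+f)u^\perp=O(k^{-\infty}).
\end{equation}
For $t\leqslant\frac12$, the left side is $\partial_t(\Pi u^\perp)=0$. For $t\geqslant\frac12$, the phase and the amplitudes are almost holomorphic. So for every $\ell$ we have $|\db u|\leqslant C_\ell\,k\rho^{2\ell}e^{-ck\rho^2}\leqslant C'_\ell\,k^{1-\ell}$. With proposition \ref{prop:estimates}(a), we obtain
\begin{equation}\label{eq:dbar}
\sup_X|\db u|=O(k^{-\infty}),\qquad\|u^\perp\|=O(k^{-\infty})\qquad(t\geqslant\tfrac12).
\end{equation}
The claim then follows from proposition \ref{prop:estimates}(b).

The section $\varepsilon=c_kT-\Pi u$ is holomorphic on each slice and vanishes at $t=0$. By \eqref{eq:approx} and \eqref{eq:perp}, $\Pi(\nabla_t+f)\varepsilon=O(k^{-q-1})$. Since $\nabla$ is unitary and $f$ is bounded,
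$$\frac d{dt}\|\varepsilon\|^2=2\operatorname{Re}\langle\Pi\nabla_t\varepsilon,\varepsilon\rangle\leqslant C\|\varepsilon\|^2+Ck^{-2q-2}.$$
Gronwall's lemma gives $\|\varepsilon\|=O(k^{-q-1})$.

\paragraph{Conclusion.}
At $t=1$, the section $c_kT-u=\varepsilon-u^\perp$ is $O(k^{-q-1})$ in $L^2$. Its $\db$ is uniformly $O(k^{-\infty})$ by \eqref{eq:dbar}. By proposition \ref{prop:estimates}(c), it is uniformly $O(k^{2m-q-1})$. Dividing by $c_k$, we get
$$\sup_X\Bigl|T(1)-\Bigl(\frac k{2\pi}\Bigr)^mF^k(1,\cdot)\sum_{\ell=0}^qk^{-\ell}a_\ell(1,\cdot)\Bigr|=O(k^{3m-q-1}).$$
The $a_\ell$ do not depend on $q$, which is arbitrary. So the theorem holds with $F(1,\cdot)$ and any Borel sum $a(\cdot,k)\sim\sum k^{-\ell}a_\ell(1,\cdot)$. The leading coefficient is given by \eqref{eq:symbol}. \qed

\subsection{Proof of theorem \ref{theo:main}}

Let $u$ be a section of $L^k\otimes\delta$ over $\mo_\si$. Write $G\lrcorner\nabla u$ as a finite sum $\sum Z_\nu\otimes u_\nu$, where the $Z_\nu$ are sections of $E$. On a K\"ahler manifold, the trace of $\nabla Z_\nu$ on $E$ is $\dv Z_\nu$. Hence $\Delta^Gu=\sum D_{Z_\nu}u_\nu$, and $\Pi\Delta^G=0$ by \eqref{eq:tuynman}.

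The operator \eqref{eq:hitchin} preserves the sections of $\Hilb_k$, so on these sections it coincides with its composition with $\Pi$. It is therefore equal to
$$\Pi\Bigl(\nabla_Y-\frac1{4k}H(Y)\Bigr),$$
which is a semi-classical connection with $f_0=0$.

Let $T$ be the kernel of its parallel transport along $p$. Since $\ga$ preserves the Liouville measure, the kernel of $U_k(h,p)$ at $(x,y)$ is
$$T(x,\ga.y)\circ(\ga_L^{\otimes k}\otimes\ga_\delta)_y .$$
The map $(x,y)\mapsto(x,\ga.y)$ is a biholomorphism from $\mo_\si\times\overline\mo_\si$ to $\mo_\si\times\overline\mo_{\ga.\si}$ which sends $\Gamma$ onto the diagonal. The lifts $\ga_L$ and $\ga_\delta$ are holomorphic and unitary. So if $F$ and $a$ are given by theorem \ref{theo:transport}, the sections $F(x,\ga.y)\circ\ga_L$ and $a(x,\ga.y,k)\circ\ga_\delta$ have all the properties stated in theorem \ref{theo:main}. \qed

\end{document}
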